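# Exactly Truthful Combinatorial Auctions with Value Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a truthful-in-expectation combinatorial auction that uses only value queries and obtains at least a $1-1/e$ fraction of the optimal welfare when valuations are sums of matroid rank functions or, more generally, of gross substitutes. Earlier mechanisms of this quality either required an oracle that is #P-hard to implement or were only approximately truthful. Ours runs in expected polynomial time, and in worst-case polynomial time when the values are integers of known length. This answers a question left open by Dughmi, Roughgarden and Yan. The construction also applies to combinatorial public projects.

## 1 INTRODUCTION

Combinatorial auctions are a standard test of whether incentives and efficient computation can be reconciled. A center divides $m$ items among $n$ bidders. A valuation is too large to read in full, so the center asks questions about it. The most basic question is the *value query*: how much is this bundle worth?

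Dughmi, Roughgarden and Yan (2011) found a truthful-in-expectation $(1-1/e)$-approximation for sums of matroid rank functions. This class contains the coverage valuations, for which improving on $1-1/e$ by a constant is NP-hard (Khot et al. 2008). Their mechanism, however, needs the *exact expected value* of a random bundle. They noted that value queries give good estimates of this number, but were unable to preserve exact truthfulness under the sampling error.

Dughmi, Roughgarden, Vondrák and Yan (2011) then showed that these expectations are #P-hard and require exponentially many value queries. They obtained a value-query mechanism by relaxing truthfulness. We show that the relaxation is unnecessary.

| Mechanism | Queries | Truthfulness | Welfare ratio | Polynomial time |
|---|---|---|---|---|
| Dughmi, Roughgarden & Yan | expected values | exact | $1-1/e$ | in expectation |
| Dughmi, Roughgarden, Vondrák & Yan | values | approximate | $1-1/e-\varepsilon$ | yes |
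| Theorem 7 | values | exact | $1-(1-1/n)^n-\varepsilon$ | in expectation |
| Theorem 8 (bounded integer values) | values | exact | $1-(1-1/n)^n-\varepsilon$ | worst case |

Table 1: Auctions for sums of matroid rank functions.

A small example shows the difficulty. A lone bidder values item $a$ at 1 and item $a'$ at 2. The center will give her either $a$ for certain or $a'$ with probability $1/3$. Suppose it simulates both options many times and takes the one with the higher average. The worse option then wins with positive probability, so she gains by declaring $a'$ worthless. No number of simulations removes this gain (compare Dughmi et al. 2017).

Our use of realized welfare parallels an idea of Porter, Ronen, Shoham and Tennenholtz (2002). In task allocation with failures, the Groves payment involves success probabilities that the center cannot check. They evaluate the formula on the *realized* outcome instead. The resulting quantity has exactly the right mean, whatever the probabilities are.

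In our problem the expectation is unavailable for computational reasons, and it enters the allocation rule as well as the payments. We therefore build an allocation rule that can itself be driven by the realized welfare of simulated outcomes.

We proceed in three steps. We first define an ideal rule as though expectations were known. We then simulate it with exponentially small error from realized outcomes, and finally remove the error. Afterwards we treat worst-case running time and public projects.

## 2 RELATED WORK

Our rule is maximal in distributional range (Dobzinski & Dughmi 2009). Its rounding step and the concavity argument are those of Dughmi, Roughgarden and Yan (2011), with a rescaling that improves the ratio for each $n$. To our knowledge, no exactly truthful constant-factor mechanism with polynomially many value queries was known for this class. The available guarantees were of the kind given by the $O(\sqrt m)$-approximation of Dobzinski, Nisan and Schapira (2005). For general submodular valuations, no such constant-factor mechanism exists (Dughmi & Vondrák 2011).

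Huang and Kannan (2012) showed that exponential weights at a fixed temperature can be implemented truthfully. Dughmi et al. (2017) implemented such weights from samples, using Bernoulli factories, to obtain exact Bayesian incentive compatibility. Their running time is polynomial in the number of alternatives, and their loss is additive on a known scale. We have exponentially many alternatives and no known scale, so our temperature must depend on the bids. We restore truthfulness with a small lottery for the grand bundle. Dughmi, Roughgarden and Yan used a related lottery to condition their convex program.

The sampling tools are known. The grid walk follows Applegate and Kannan (1991), and the exponential coin goes back to von Neumann (1951). Bernoulli factories have been used inside Markov chains by Gonçalves, Łatuszyński and Roberts (2017), among others. Correcting a fast sampler by a rare exhaustive computation appears in Göbel et al. (2024). Absorbing small errors with a strictly truthful component, as in Section 5.1, appears in Nissim, Smorodinsky and Tennenholtz (2012).

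## 3 THE MODEL

There are $n\ge2$ bidders and $m$ items. Bidder $i$ has a private monotone valuation $v_i:2^{[m]}\to\mathbb Q_{\ge0}$ with $v_i(\emptyset)=0$. We write $R+a$ for $R\cup\{a\}$.

A valuation is *gross substitutes* if it is submodular and, for every $R$ and all distinct $a,a',a''\notin R$,
$$v(R+a+a')+v(R+a'')\le\max\{v(R+a+a'')+v(R+a'),\ v(R+a'+a'')+v(R+a)\}.$$
This is the characterization of Reijnierse, van Gellekom and Potters (2002). Let $\mathcal C$ be the class of finite sums of monotone gross substitutes. It contains all nonnegative combinations of matroid rank functions. The center is not given the summands.

The *welfare* of an outcome $o$ is $W(o)=\sum_i v_i(o)$. We put $W_{-i}=W-v_i$ and $\mathrm{OPT}=\max_oW(o)$. The maximum bit length of a value is denoted by $L$.

### 3.1 Mechanisms

Each bidder declares a valuation in $\mathcal C$, which the center accesses through value queries. The center chooses an outcome and payments using fair random bits. Utility is value minus payment, and expectations are over the center's bits. We seek four properties.

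*Incentive compatibility (IC):* whatever the others declare, a bidder's expected utility is highest when she declares her true valuation.

*Individual rationality (IR):* the expected utility of a truthful bidder is at least zero.

*No subsidies (NS):* every bidder's expected payment is at least zero.

*$\alpha$-efficiency:* under truthful declarations, expected welfare is at least $\alpha\cdot\mathrm{OPT}$.

### 3.2 Rounding Schemes

We isolate the features of the auction that the construction uses. Fix $\varepsilon$ with $1/\varepsilon$ an integer. For an integer $N\ge2$, set
$$\eta=\frac{\varepsilon}{4N},\qquad \beta=\frac{4N^4}{\eta^2},\qquad M=4N^2\beta .$$
A *scheme of size $N$ and quality $\alpha$* is fixed independently of the declarations and satisfies the following for every valuation profile.

- **(S1)** The outcomes are the vectors in $A^J$, where $J|A|\le N$. One of them, the null outcome, is worthless. There is a list of $N$ *ticket outcomes*, possibly with repetitions, whose welfares sum to a number $V\ge\mathrm{OPT}$.
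- **(S2)** Let $Z$ be the set of nonnegative $r\times s$ matrices with all row sums equal to $M$, where $d=r(s-1)$ lies between 1 and $N$. Each $z\in Z$ determines a product distribution $\rho_z$ on $A^J$, whose marginals satisfy
$$|\rho_{z,j}(a)-\rho_{z',j}(a)|\le 2N\|z-z'\|_\infty/M.$$
At integer $z$ these marginals are rational and computable in time $\mathrm{poly}(N,1/\varepsilon)$.
- **(S3)** The function $z\mapsto E_{\rho_z}W$ is concave, and it is at least $\alpha\cdot\mathrm{OPT}$ at some integer $z$.

**Lemma 1** *For $v\in\mathcal C$ and $R\subseteq[m]$, the matrix*
$$H_{aa'}(R)=v(R+a)+v(R+a')-v(R+a+a')-v(R)$$
*is positive semidefinite.*

**Proof:** By linearity we may take $v$ to be gross substitutes. Rows and columns indexed by $R$ vanish. Submodularity and monotonicity give $0\le H_{aa'}\le H_{aa}$. The defining inequality gives $H_{aa'}\ge\min\{H_{aa''},H_{a'a''}\}$ for distinct items.

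Hence, for each $\theta>0$, the relation $H_{aa'}\ge\theta$ is an equivalence relation on $\{a:H_{aa}\ge\theta\}$. Its indicator matrix consists of disjoint all-ones diagonal blocks and is positive semidefinite. Integrating over $\theta$ gives $H$. ∎

**Lemma 2** *The auction has a scheme of size $N=(n+1)m$ and quality $1-(1-1/n)^n-\varepsilon$.*

**Proof:** An outcome names a recipient in $A=\{0,\dots,n\}$ for each of the $J=m$ items, where 0 means unsold. The tickets are the $n$ outcomes that give everything to one bidder, padded with null outcomes. Thus $V=\sum_iv_i([m])\ge\mathrm{OPT}$.

Take $r=m$ and $s=n$. Let $\kappa$ be the least nonnegative multiple of $\varepsilon/M$ with $\kappa^M\ge(1-1/n)^n$. Then $\kappa^M\le(1-1/n)^n+\varepsilon$. Under $\rho_z$, item $j$ goes to bidder $i$ with probability $1-\kappa^{z_{ji}}$, and otherwise remains unsold. This is feasible because, by convexity,
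$$\sum_i(1-\kappa^{z_{ji}})\le n(1-\kappa^{M/n})\le1.$$
Since $\kappa^M\ge1/4$, we have $\ln(1/\kappa)\le2/M$, which gives (S2).

For (S3), let $R$ contain each item $a$ independently with probability $1-e^{-x_a}$. For any set function $u$ we have $\partial_aE\,u(R)=E[u(R+a)-u(R)]$. Applying this twice shows that the Hessian of $E\,v_i(R)$ is $-E\,H(R)$. Concavity follows from Lemma 1 on substituting $x_a=z_{ai}\ln(1/\kappa)$.

Finally, put the whole mass of each row on the item's owner in an optimal allocation that sells every item. Each bidder then keeps each of her items independently with probability $1-\kappa^M$. By submodularity she keeps at least this fraction of her value in expectation. ∎

## 4 THE MECHANISM

Fix a scheme and the declared valuations. Let $w=W/V$, with $w\equiv0$ if $V=0$, so that $0\le w\le1$.

It is convenient to describe $Z$ by cut points. View $y\in[0,M]^d$ as $r$ rows of $s-1$ numbers. Each row cuts $[0,M]$ into $s$ intervals, and their lengths from left to right form a row of $z(y)\in Z$. We write $\rho_y=\rho_{z(y)}$ and
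$$f(y)=E_{\rho_y}w.$$
Sorting does not increase $\ell_\infty$ distances, so $\|z(y)-z(y')\|_\infty\le2\|y-y'\|_\infty$. The function $f$ is invariant under permutations within rows. It is concave on the region where all rows are sorted, because $z(\cdot)$ is affine there.

The grid $Y=\{0,\dots,M\}^d$ represents every integer $z$. Since $\ln(1+M)\le\sqrt M$,
$$\ln|Y|\le N\sqrt M=\eta\beta. \tag{1}$$
For $t\in[0,1]$, let $\pi_t$ be the distribution on $Y$ proportional to $e^{t\beta f(y)}$.

### 4.1 CASE 1: EXPECTATIONS ARE KNOWN

It is tempting to draw $y$ from $\pi_1$ and allocate by $\rho_y$. This maximizes expected welfare plus $V/\beta$ times entropy. However, bidders can influence $V$, so the usual Groves argument does not apply. We repair this by paying out the entropy term in tickets, whose expected welfare is also proportional to $V$.

For any distribution $\pi$ on $Y$, define
$$g(\pi)=\mathrm{KL}(\pi\,\|\,\pi_0)/\beta .$$
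As $\pi_0$ is uniform, (1) gives $0\le g(\pi)\le\eta$. Put $c=1/(1+2\varepsilon)$, and let $\Lambda(\pi)$ be the following lottery.

1. With probability $c$, draw $y\sim\pi$ and then an outcome from $\rho_y$.
2. With probability $c\varepsilon$, toss a coin of bias $\frac12-\frac{g(\pi)}{4\eta}$. On heads choose a uniformly random ticket outcome, and on tails choose the null outcome.
3. With probability $c\varepsilon$, choose a uniformly random outcome.

The set $\mathcal R$ of all lotteries $\Lambda(\pi)$ does not depend on the declarations. The *ideal rule* selects $\mu=\Lambda(\pi_1)$.

**Lemma 3** *The lottery $\mu$ maximizes expected declared welfare over $\mathcal R$, and $E_\mu W\ge c\alpha\cdot\mathrm{OPT}$. Moreover,*
$$g(\pi_1)=E_{\pi_1}f-\int_0^1E_{\pi_t}f\,dt. \tag{2}$$

**Proof:** The claims are trivial if $V=0$. Otherwise a random ticket has expected welfare $V/N$. Since $\varepsilon=4N\eta$,
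$$E_{\Lambda(\pi)}W=cV\big(E_\pi f-g(\pi)+2\eta\big)+c\varepsilon\,E_{\rm uniform}W .$$
Let $\phi(t)=\beta^{-1}\ln E_{\pi_0}e^{t\beta f}$. Expanding the definitions gives
$$E_\pi f-g(\pi)=\phi(1)-\mathrm{KL}(\pi\,\|\,\pi_1)/\beta,$$
so $\pi_1$ is optimal. By (1), $\phi(1)\ge\max_Yf-\eta$, and (S3) gives the welfare bound. Finally, $g(\pi_1)=E_{\pi_1}f-\phi(1)$, while $\phi(0)=0$ and $\phi'(t)=E_{\pi_t}f$. This proves (2). ∎

### 4.2 CASE 2: A TINY ERROR IS ALLOWED

We now give up access to $f$ and work with realized welfare. The basic operation is a *trial*.

**Lemma 4** *For all $y,y'\in[0,M]^d$ we have $\beta|f(y')-f(y)|\le\|y'-y\|_\infty$. For neighboring grid points, one evaluation of $w$ yields a random variable $X\in[-1,1]$ with mean exactly $\beta(f(y')-f(y))$.*

**Proof:** Choose $j\in[J]$ and $a\in A$ uniformly, and set $o_j=a$. Draw the coordinates before $j$ according to $\rho_{y'}$ and those after $j$ according to $\rho_y$. Put
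$$X=\beta J|A|\,\big(\rho_{y',j}(a)-\rho_{y,j}(a)\big)\,w(o).$$
Changing $\rho_y$ into $\rho_{y'}$ one coordinate at a time gives a telescoping sum, which shows that $EX=\beta(f(y')-f(y))$. By (S2),
$$|X|\le\beta N\cdot\frac{2N}{M}\cdot2\|y'-y\|_\infty=\|y'-y\|_\infty .$$
Both claims follow. ∎

Define the *$t$-walk* on $Y$ as follows. It starts at 0. At each step it stays put with probability $1/2$. Otherwise it proposes one of the $2d$ unit moves $y\to y'$ uniformly. A move out of $Y$ is rejected, and any other move is accepted with probability $e^{-p}$, where
$$p=\tfrac12\big(1-t\beta(f(y')-f(y))\big)\in[0,1].$$
The forward and backward acceptance probabilities have ratio $\pi_t(y')/\pi_t(y)$, so the walk is reversible with respect to $\pi_t$.

We use two published facts.

*Isoperimetry* (Applegate & Kannan 1991; Dyer & Frieze 1991). Let $\psi$ be a positive log-concave function on a convex body of Euclidean diameter at most $D$. For every measurable partition $K_1,K_2,K_3$ of the body,
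$$\int_{K_3}\psi\ \ge\ \frac{\mathrm{dist}(K_1,K_2)}{D}\,\min\Big\{\int_{K_1}\psi,\int_{K_2}\psi\Big\}.$$

*Mixing* (Sinclair & Jerrum 1989). Consider a finite irreducible reversible chain with holding probabilities at least $1/2$, conductance $\Phi$, and least stationary probability $\pi_{\min}$. After $T$ steps from any state, its total variation distance from stationarity is at most $(1-\Phi^2/2)^T/\pi_{\min}$.

**Lemma 5** *Let $\Phi=1/(100N^2M)$. For every $t\in[0,1]$, after $T$ steps of the $t$-walk the distribution of $z(y)$ is within total variation distance $e^{2\beta-\Phi^2T/2}$ of its distribution under $\pi_t$.*

**Proof:** The walk commutes with permutations within rows. Thus $z(y)$, which identifies the orbit of $y$, is itself a lazy reversible chain. By (1), its stationary probabilities are at least $e^{-\beta}/|Y|\ge e^{-2\beta}$. It remains to show that every permutation-invariant $U\subset Y$ with $0<\pi_t(U)\le1/2$ has stationary outflow at least $\Phi\,\pi_t(U)$.

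Associate with $y$ the cube $y+[0,1]^d$. These cubes tile the box $[0,M+1]^d$, whose diameter is $D=\sqrt d(M+1)$. Define
$$\omega(y)=e^{t\beta f(y)},\qquad \psi(u)=\exp\Big(t\beta f\big(\tfrac{M}{M+1}u\big)\Big).$$
By Lemma 4, $\psi$ is continuous and lies between $\omega(y)/e$ and $e\,\omega(y)$ on the cube of $y$.

The function $\psi$ is log-concave on the sorted part of the box. That part is convex, and its permuted copies tile the box. The isoperimetric inequality therefore holds on the whole box for permutation-invariant partitions.

Let $\mathcal E$ be the set of grid edges $(y,y')$ with $y\in U$ and $y'\notin U$. Within the box, the boundary between the cubes of $U$ and the other cubes is the union of the facets corresponding to $\mathcal E$. Let $K_3$ be the $\delta$-neighborhood of these facets in the box, and let $K_1,K_2$ be what remains of the two sides. Then $\mathrm{dist}(K_1,K_2)\ge2\delta$, and the neighborhood of one facet has volume at most $2\delta(1+2\delta)^{d-1}$. Dividing the isoperimetric inequality by $2\delta$ and letting $\delta\to0$ gives
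$$e\sum_{(y,y')\in\mathcal E}\omega(y)\ \ge\ \frac{\omega(U)}{eD}.$$
Each edge has transition probability at least $1/(4de)$. The conductance is therefore at least $1/(4e^3dD)\ge\Phi$. ∎

**Lemma 6** *For every integer $b\ge1$ there is a sampler whose output distribution $\mu_b$ is within total variation distance $2^{-b}$ of $\mu$, with these properties.*

*(a) Every run makes $\mathrm{poly}(N,1/\varepsilon,b)$ evaluations of $W$ and coin tosses. The biases are rational and computable in polynomial time.*

*(b) Given all the values, $\mu_b$ can be computed exactly in time $2^{\mathrm{poly}(N,1/\varepsilon)}\,\mathrm{poly}(n,b,L)$. The exponent does not depend on $b$.*

**Proof:** We implement the parts of $\Lambda(\pi_1)$ in turn.

*Steps of the walk.* Toss a coin of bias $t$. On tails, toss a fair coin. On heads, run a trial and toss a coin of bias $(1-X)/2$. By Lemma 4, the second toss has overall bias exactly $p$.

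For $\ell=1,2,\dots$, toss a fresh $p$-coin and a $1/\ell$-coin, and stop at the first $\ell$ for which they are not both heads. Accept the move if this $\ell$ is odd. The first $\ell$ rounds all continue with probability $p^\ell/\ell!$, so the acceptance probability is $1-p+p^2/2!-\cdots=e^{-p}$. We reject if the loop has not stopped after $\ell_0$ rounds, which introduces error at most $1/\ell_0!$.

A walk of $T$ steps followed by a draw from $\rho_y$ thus simulates an outcome drawn through $\pi_t$, with error at most
$$\xi=e^{2\beta-\Phi^2T/2}+T/\ell_0!\,.$$
With $t=1$, this implements the first branch of the lottery.

*A uniformly random $t$.* The walk uses $t$ only through coin tosses. If $t$ is uniform on $[0,1]$, then after $h$ heads in $q$ tosses the next toss is heads with probability $(h+1)/(q+2)$. We can therefore run the walk with uniform $t$ by keeping two counters, without generating $t$.

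*The ticket coin.* Draw an outcome $o$ using $t=1$ and an independent outcome $o'$ using uniform $t$. Toss coins of biases $w(o)$ and $w(o')$, and subtract the second result from the first. If the draws were exact, this difference would have mean $g(\pi_1)$ by (2).

Let $\hat g$ be the average of $Q$ independent differences. Toss a coin of bias $\frac12-\frac{\hat g}{4\eta}$, clipped to $[0,1]$. Clipping requires $|\hat g-g(\pi_1)|>\eta$. With exact draws, Hoeffding's inequality bounds the probability of this by $2e^{-Q\eta^2/2}$. Clipping changes the bias by at most $1/(4\eta)$.

All other choices are made exactly. The total error is at most
$$(2Q+1)\,\xi+\frac{e^{-Q\eta^2/2}}{2\eta}.$$
Choosing $Q$, then $T$, then $\ell_0$, each polynomial in $N$, $1/\varepsilon$ and $b$, makes this at most $2^{-b}$. This proves (a).

For (b), observe that between tosses the sampler needs to store only a grid point, a proposed move, a partly drawn outcome, and a constant number of polynomially bounded counters. Each bias can be recomputed from these and from value queries. There are thus $2^{\mathrm{poly}(N,1/\varepsilon)}\mathrm{poly}(b)$ configurations.

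Write all transition probabilities over the product of their denominators, and propagate the distribution on configurations through the polynomially many tosses. Both the number of operations and the bit lengths are within the stated bound. ∎

### 4.3 CASE 3: NO ERROR IS ALLOWED

The error of $\mu_b$ can be made exponentially small while the cost of computing $\mu_b$ grows only polynomially. We can therefore afford to cancel the error on a very rare branch.

Let $P=\mathrm{poly}(N,1/\varepsilon)$ be a sufficiently large integer, as specified in the proof below. Put $\delta=2^{-P}$ and $b=2P$.

**Realized Welfare Mechanism:**

**Assignment** With probability $1-\delta$, run the sampler of Lemma 6. With probability $\delta$, query all the values and draw from
$$\nu=\frac{\mu-(1-\delta)\mu_b}{\delta}.$$
Implement the resulting outcome $o$.

**Payment** For each bidder $i$, simulate the assignment rule independently with her declaration replaced by zero, obtaining $o^{(i)}$. Charge her
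$$W_{-i}(o^{(i)})-W_{-i}(o).$$

**Theorem 7** *For combinatorial auctions with valuations in $\mathcal C$, the Realized Welfare Mechanism satisfies IC, IR and NS, and is $\big(1-(1-1/n)^n-3\varepsilon\big)$-efficient. In expectation it makes $\mathrm{poly}(n,m,1/\varepsilon)$ value queries and takes time $\mathrm{poly}(n,m,1/\varepsilon,L)$. It needs no advance bound on the size or precision of the values.*

**Proof:** We use the scheme of Lemma 2 and verify the claims in order.

1. **Exactness**

   There are at most $2^N$ outcomes, so the third branch of the lottery gives $\mu(o)\ge c\varepsilon2^{-N}$. Take $P$ large enough that this is at least $\delta$. Then
   $$\mu_b(o)\le\mu(o)+\delta^2\le(1+\delta)\mu(o).$$
   Hence $(1-\delta)\mu_b\le\mu$, and $\nu$ is a probability distribution. The assignment has distribution $(1-\delta)\mu_b+\delta\nu=\mu$.

2. **Running Time**

   A coin of rational bias needs $O(1)$ fair bits in expectation, so the common branch is polynomial.

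   In the rare branch we compute $\mu_b$ by Lemma 6(b) and all values $f(y)$, $y\in Y$, by enumeration. The probabilities in $\mu$ involve exponentials of rationals in $[0,\beta]$ and one logarithm. The cumulative probabilities of $\nu$ can therefore be approximated within $2^{-\ell}$ in time $2^{\mathrm{poly}(N,1/\varepsilon)}\mathrm{poly}(n,b,L,\ell)$.

   For $\ell=1,2,\dots$, reveal $\ell$ bits of a uniform number in $[0,1]$, and stop once its position among these cumulative probabilities is certain. This samples $\nu$ exactly. Stage $\ell$ is inconclusive with probability $O(2^{N-\ell})$, so the branch takes expected time $2^{\mathrm{poly}(N,1/\varepsilon)}\mathrm{poly}(n,b,L)$.

   The exponent is independent of $b$, and we take $P$ to exceed both it and $N$. After multiplication by $\delta$, the time and the at most $n2^N$ queries of this branch contribute only polynomial amounts. The payments require $n$ further runs.

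3. **Incentive Compatibility**

   Suppose that bidder $i$ has true valuation $v_i$ and that her declaration leads to the lottery $\mu'\in\mathcal R$. Her expected utility is
   $$E_{\mu'}[v_i+W_{-i}]-\max_{\lambda\in\mathcal R}E_\lambda W_{-i}.$$
   She cannot affect the second term. By Lemma 3, declaring $v_i$ maximizes the first.

4. **Individual Rationality**

   When she is truthful, the first term equals $\max_{\lambda\in\mathcal R}E_\lambda[v_i+W_{-i}]$. This is at least the second term because $v_i\ge0$.

5. **No Subsidies**

   Her expected payment is $\max_{\lambda\in\mathcal R}E_\lambda W_{-i}-E_\mu W_{-i}$, which is nonnegative because $\mu\in\mathcal R$.

6. **Efficiency**

   Lemma 3 gives the ratio $\alpha/(1+2\varepsilon)\ge\alpha-2\varepsilon$, and Lemma 2 gives $\alpha$. ∎

Since $(1-1/n)^n\le e^{-1-1/(2n)}\le 1/e-1/(11n)$, choosing $\varepsilon\le1/(55n)$ gives a ratio of at least $1-1/e$, both here and in Theorem 8 below. For two bidders the ratio approaches $3/4$.

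## 5 EXTENSIONS

### 5.1 WORST-CASE RUNNING TIME

Suppose now that all values are integers between 0 and $2^L$, and that the center knows $L$. Distinct valuations are then separated, and the exhaustive branch can be dropped.

Let $\varepsilon$ be a power of $1/2$, let $n'$ be the power of two in $[n,2n)$, and let $b$ be the least integer with $2^b>32n^22^{m+2L}/\varepsilon$. Round the biases in the sampler of Lemma 6 to polynomially many bits, so that its total error is at most $2^{1-b}$.

**Bounded Time Mechanism:**

**Assignment** With probability $1-\varepsilon$, run the rounded sampler. Otherwise run a *test*: choose uniformly an index $i\in[n']$, a bundle $R$, and a price in $\{\frac12,\frac32,\dots,2^L-\frac12\}$. If $i\le n$ and her declared value for $R$ exceeds the price, sell $R$ to her. Nothing else is sold in a test.

**Payment** In a test, the buyer pays the chosen price. Otherwise use the payments of Section 4.3, computed with the rounded sampler, except that a bidder who declares $v_i([m])=0$ pays nothing.

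**Theorem 8** *For valuations in $\mathcal C$ with values in $\{0,\dots,2^L\}$, the Bounded Time Mechanism satisfies IC, IR and NS, and is $\big(1-(1-1/n)^n-5\varepsilon\big)$-efficient. Every run takes time $\mathrm{poly}(n,m,1/\varepsilon,L)$.*

**Proof:** The time bound follows from Lemma 6(a).

Outside the test, a bidder's expected utility and expected payment are each within $\zeta=4n2^{L-b}$ of their values in the exact mechanism. This includes a bidder who declares zero, since her exact expected payment is zero. By Theorem 7, a lie gains at most $2\zeta$ outside the test.

Each triple of bidder, bundle and price is tested with probability at least $\gamma=\varepsilon/(2n2^{m+L})$. Our choice of $b$ gives $2\zeta<\gamma/2$. A lie never helps in a test. Moreover, it changes the value of some bundle, and some price lies strictly between the true and declared values. The liar loses at least $1/2$ when that triple is tested. Her expected loss of $\gamma/2$ exceeds her possible gain, which proves IC.

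A bidder with zero valuation has zero utility and pays nothing. Any other truthful bidder buys the grand bundle at price $1/2$ with probability at least $\gamma$. Her expected utility and expected payment are thus both at least $\gamma/2-\zeta>0$, which proves IR and NS.

The test and the sampling error each cost at most $\varepsilon\cdot\mathrm{OPT}$ in welfare. ∎

### 5.2 PUBLIC PROJECTS

Here the center selects at most $k$ of $m\ge2$ projects, where $1\le k\le m$, and every agent values the selected set. Dughmi (2011) gave an exactly truthful $(1-1/e)$-approximation for sums of matroid rank functions, again using an oracle for expected values. His rounding by independent draws fits our definition of a scheme.

**Theorem 9** *For public projects with valuations in $\mathcal C$, there is a mechanism that uses only value queries, satisfies IC, IR and NS, is $\big(1-(1-1/k)^k-2\varepsilon\big)$-efficient, and takes expected time $\mathrm{poly}(n,m,1/\varepsilon,L)$.*

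**Proof:** Section 4 uses only (S1)–(S3), so it suffices to give a scheme of quality $1-(1-1/k)^k$.

An outcome is a vector in $\{0,\dots,m\}^k$ whose nonzero entries are the selected projects. Put $N=k(m+1)$. The tickets are the $m$ singletons, padded with null outcomes, and subadditivity gives (S1). Take $r=1$ and $s=m$, and let $\rho_z$ draw the $k$ entries independently from the distribution $z/M$. This gives (S2).

For $k=1$, expected welfare is linear in $z$. For $k\ge2$, perturb $z/M$ in a direction $u$ with $\sum_au_a=0$. If $R$ is the set produced by $k-2$ draws, the second derivative of expected welfare is
$$k(k-1)\,E\sum_{a,a'}u_au_{a'}W(R+a+a')=-k(k-1)\,E\big[u^{\top}H(R)u\big]\le0,$$
by Lemma 1 applied to $W$.

Finally, $k$ divides $M$, so the uniform distribution on an optimal set of $k$ projects corresponds to an integer $z$. By submodularity, each draw from it closes at least a $1/k$ fraction of the remaining gap to $\mathrm{OPT}$ in expectation. This gives (S3). ∎

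## 6 DISCUSSION & FUTURE WORK

For sums of gross substitutes, value queries suffice for exact truthfulness at the ratio $1-1/e$. Realized welfare stands in for expected welfare in three places: the steps of the walk, the ticket coin, and the payments.

The guarantees have some limits. IR and NS hold in expectation. Declarations are confined to $\mathcal C$, as in the standard definition, and our mixing bound relies on this. The polynomials are large, and we have not tried to optimize them.

One remaining question is whether worst-case polynomial time is possible without a known bound on the precision of the values. Another is whether a simpler rule, such as stochastic gradient ascent with a suitable correction, can be made exactly truthful. Finally, it would be valuable to find schemes for classes to which Lemma 1 does not apply, beginning with budget-additive valuations.
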